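\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\EXP}{\mathrm{e}}
\newcommand{\ii}{\mathsf{i}}
\newcommand{\bb}{\mathsf{b}}
\newcommand{\uop}{\boldsymbol{u}}
\newcommand{\vop}{\boldsymbol{v}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\energy}{\varepsilon}
\newcommand{\chic}{\check{\chi}}
\newcommand{\chib}{\bar{\chi}}
\newcommand{\chicb}{\bar{\check{\chi}}}

\title{A first order equation for the modular oscillator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The quantized mirror curve of local $\bP^1\times\bP^1$ at complex Planck's constant gives a modular pair of Harper type operators. Kashaev and Sergeev showed that a single spectral equation turns an explicit meromorphic solution of their eigenvalue problem into an entire eigenfunction. We give a short self-contained proof, based on a first order difference equation which both removes the poles and yields the decay at infinity.
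\end{abstract}
\maketitle

\section{Introduction}
Quantizing the mirror curve of a toric Calabi--Yau threefold produces a difference operator whose spectrum is expected to encode the topological string on that threefold~\cite{ADKMV,GHM}. For local $\bP^1\times\bP^1$ with unit mass parameter, one obtains the \emph{modular oscillator}
\begin{equation}\label{ham}
\boldsymbol{H}=\vop+\vop^{-1}+\uop+\uop^{-1},\qquad \uop\vop=\EXP^{\ii\hbar}\vop\uop .
\end{equation}
If $\hbar=2\pi\EXP^{2\ii\theta}$ with $0<\theta<\pi/2$, the adjoint of $\boldsymbol{H}$ is its modular dual in the sense of Faddeev~\cite{F}, so an eigenfunction has to satisfy two difference equations at once.

A standard method for such problems goes back to Gutzwiller~\cite{G}: one builds a meromorphic solution and requires its poles to cancel. Sergeev~\cite{S} adapted it to modular pairs, and Kashaev and Sergeev~\cite{KS} worked it out for~\eqref{ham}. Their main result~\cite[Theorem~5]{KS} says that one equation removes all the poles of their eigenfunction. Related models are treated in~\cite{BKP,KS2,S2}. In \cite{S,KS,KS2}, the poles are cancelled by following the ratio of two solutions along the zeros of their Wronskian. That last step is brief, but in~\cite{KS} the eigenfunction to which it applies comes from a long analysis. Its building block is an infinite matrix product, shown to converge by estimates in a Banach algebra. Its behavior at infinity is read off from a limit theorem for Riccati equations and from an analytic realization of a divergent series.

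In this paper we prove the theorem without any of these ingredients. The building block is obtained from a three line estimate of its Taylor coefficients. The rest follows from one identity, the first order inhomogeneous equation~\eqref{first}, together with its modular conjugate. These carry regularity from a single point to the whole lattice of possible poles, and at infinity they act as a contraction, which gives the decay. The only facts quoted in the proof are classical properties of Jacobi's $\theta$-function. The separate treatment of $\hbar=2\pi$ in~\cite{KS} is not discussed here.

The Ansatz, the spectral equation and the recurrence~\eqref{rec} are taken from~\cite{S,KS}. Reduction of order by a known solution is classical, and a one-variable form of our identity occurs in the proof of~\cite[Theorem~4]{KS}. There it serves to compute limits along geometric progressions; a shorter computation of such limits, still using the matrix product, is in~\cite[Theorem~1]{KS2}. What we add is the use of the identity for the whole eigenfunction and in both lattice directions.

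Section~\ref{sec1} sets up the problem, and Section~\ref{sec2} introduces the special functions. The first order equations are derived in Section~\ref{sec3}, and the theorem is proved in Section~\ref{sec4}. Section~\ref{sec5}, on which the proof does not depend, obtains a converse from the same identity.

\section{Background and notation}\label{sec1}
Fix $\bb\in\C$ with $\Im\bb^2>0$ and put
\begin{equation}
q:=\EXP^{\pi\ii\bb^2},\quad \bar q:=\EXP^{-\pi\ii\bb^{-2}},\quad
\eta:=\frac{\bb+\bb^{-1}}2,\quad \Lambda:=\ii\bb\Z+\ii\bb^{-1}\Z ,
\end{equation}
so that $|q|<1$ and $|\bar q|<1$. The \emph{strong coupling} regime is the case $\bb=\EXP^{\ii\theta}$ with $0<\theta<\pi/2$, where $\eta=\cos\theta$.

\subsection*{Statement of the problem}
The eigenvalue equations for $\boldsymbol{H}$ and its dual are
\begin{align}
\psi(x+\ii\bb)+\psi(x-\ii\bb)&=(\energy-2\cosh(2\pi\bb x))\psi(x),\label{DE}\\
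\psi(x-\ii\bb^{-1})+\psi(x+\ii\bb^{-1})&=(\bar\energy-2\cosh(2\pi\bb^{-1}x))\psi(x).\label{DEc}
\end{align}
In the strong coupling regime, we call \emph{eigenfunction} a non-zero entire solution which is square integrable on $\R$ and bounded in the strip
\begin{equation}
S_\bb:=\{x\in\C\mid |\Im x|<\max(\Re\bb,\Re\bb^{-1})\}.
\end{equation}

\subsection*{Conventions}
As in~\cite{KS}, we write
\begin{equation}
u=\EXP^{2\pi\bb x},\quad \bar u=\EXP^{2\pi x/\bb},\quad
s=\EXP^{2\pi\bb\sigma},\quad \bar s=\EXP^{2\pi\sigma/\bb}.
\end{equation}
The shift $x\mapsto x+\ii\bb$ multiplies $u$ by $q^2$ and fixes $\bar u$. The shift $x\mapsto x-\ii\bb^{-1}$ multiplies $\bar u$ by $\bar q^2$ and fixes $u$.

A bar denotes the substitution $\ii\mapsto-\ii$, $\bb\mapsto\bb^{-1}$, $\energy\leftrightarrow\bar\energy$, with $x$ and $\sigma$ unchanged. It exchanges \eqref{DE} and \eqref{DEc}, and every computation below remains valid under it. The numbers $\energy$ and $\bar\energy$ may be independent. If they are complex conjugate, $|\bb|=1$, and $x,\sigma$ are real, then the bar is complex conjugation.

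\section{The main functional equation}\label{sec2}
Both eigenvalue equations reduce to
\begin{equation}\label{main}
u^{-1}f(u/q^2)+q^2uf(q^2u)=(u+u^{-1}-\energy)f(u)
\end{equation}
and its barred version.

\subsection{The regular solution}
\begin{lemma}\label{lem1}
Equation~\eqref{main} has an entire solution $\chi$ with $\chi(0)=1$. Any solution which is meromorphic at $u=0$ is a constant multiple of $\chi$.
\end{lemma}
\begin{proof}
For $f=\sum_n c_nu^n$, the equation reads
\begin{equation}\label{rec}
(q^{-2n}-1)c_n=-\energy c_{n-1}+(1-q^{2n-2})c_{n-2}.
\end{equation}
Hence a lowest non-zero coefficient must be $c_0$, and $c_0$ determines all the others. Fix $R>0$. Since $|q^{-2n}-1|\to\infty$ while the coefficients on the right stay bounded, for large $n$ we have
\[
|c_n|R^n\le\max\left(|c_{n-1}|R^{n-1},|c_{n-2}|R^{n-2}\right).
\]
So $|c_n|R^n$ is bounded for every $R$, and the series is entire.
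\end{proof}

Replacing $u$ by $1/u$ in \eqref{main} and dividing by $u$, we see that $u^{-1}f(1/u)$ is a solution whenever $f$ is. This gives a second solution, holomorphic in $\C_{\ne0}$:
\begin{equation}\label{check}
\chic(u):=u^{-1}\chi(1/u),\qquad \lim_{u\to\infty}u\chic(u)=1 .
\end{equation}

\subsection{The Wronskian}
Put
\begin{equation}
W(u):=\chi(u/q^2)\chic(u)-\chic(u/q^2)\chi(u).
\end{equation}
\begin{lemma}\label{lem2}
For every $\energy\in\C$, the function $W$ does not vanish identically.
\end{lemma}
\begin{proof}
Otherwise $\chic/\chi$ is invariant under $u\mapsto q^2u$, so its Laurent series in a small punctured disc around $0$ reduces to a constant. This is impossible, because $\chi$ is entire and $\chic$ has residue $1$ at $0$.
\end{proof}

\subsection{The $\theta$-function}
Let $\theta_1(u,q)=-\ii\sum_{n\in\Z}(-1)^nq^{(n+1/2)^2}u^{n+1/2}$ and
\begin{equation}
\Theta(x):=\theta_1(su,q)\,\theta_1(s^{-1}u,q).
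\end{equation}
We use the following classical facts~\cite[Chapter~21]{WW}. As functions of $x$, the two factors of $\Theta$ are entire, and their zeros are simple and form the sets $-\sigma+\Lambda$ and $\sigma+\Lambda$. Moreover,
\begin{equation}\label{theta}
\Theta(-x)=\Theta(x),\quad \Theta(x+\ii\bb)=\frac{\Theta(x)}{q^2u^2},\quad
\bar\Theta(x)=\ii\bb^2\EXP^{-2\pi\ii(x^2+\sigma^2)}\Theta(x),
\end{equation}
the last formula being Jacobi's imaginary transformation.

The variable $\sigma$ is tied to the energy by the requirement that
\begin{equation}\label{factor}
W(u)=\varrho\,\Theta(x),\qquad \bar W(\bar u)=\bar\varrho\,\bar\Theta(x)
\end{equation}
for some constants $\varrho$ and $\bar\varrho$, which are non-zero by Lemma~\ref{lem2}. This is the relation $\energy=\energy(\sigma)$ of~\cite{KS}, where the second equality is implicit in the bar convention. When the bar is complex conjugation, it follows from the first.

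\section{Ansatz for the eigenfunction and the first order equations}\label{sec3}
Let $\xi\in\{\pm1\}$ and $C:=\bb^{-1}\EXP^{\pi\ii\sigma^2-\xi\pi\ii/4}$. The Ansatz of~\cite{KS} is the meromorphic function $\psi(x):=E(x)N(x)$, where
\begin{equation}\label{ansatz}
E(x):=\frac{C\,\EXP^{2\pi\eta x+\pi\ii x^2}}{\Theta(x)},\qquad
N(x):=\chic(u)\chib(\bar u)+\xi\chi(u)\chicb(\bar u).
\end{equation}

\begin{lemma}\label{lem3}
Assume \eqref{factor}. Then $\psi(-x)=\xi\psi(x)$ and $\bar\psi=\psi$. The function $\psi$ satisfies \eqref{DE}, \eqref{DEc} and the first order equations
\begin{align}
u\chic(u)\,\psi(x-\ii\bb)+\chic(u/q^2)\,\psi(x)
&=-\xi C\varrho\,\EXP^{2\pi\eta x+\pi\ii x^2}\chicb(\bar u),\label{first}\\
\bar u\chicb(\bar u)\,\psi(x+\ii\bb^{-1})+\chicb(\bar u/\bar q^2)\,\psi(x)
&=-\xi\bar C\bar\varrho\,\EXP^{2\pi\eta x-\pi\ii x^2}\chic(u).\label{firstc}
\end{align}
\end{lemma}
\begin{proof}
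From \eqref{theta} and \eqref{check}, using $u\bar u=\EXP^{4\pi\eta x}$, we get
\[
E(-x)=\frac{E(x)}{u\bar u},\quad N(-x)=\xi u\bar u\,N(x),\quad \bar E=\xi E,\quad \bar N=\xi N .
\]
This proves both symmetries, so it remains to check \eqref{DE} and \eqref{first}. By \eqref{theta} and $\EXP^{2\pi\ii\eta\bb}=-q$,
\[
E(x+\ii\bb)=-q^2uE(x),\qquad E(x-\ii\bb)=-u^{-1}E(x).
\]
The numerator $N$ is a linear combination of $\chic(u)$ and $\chi(u)$ whose coefficients are unchanged by these shifts. Therefore \eqref{main} and the definition of $W$ give, respectively,
\begin{align*}
u^{-1}N(x-\ii\bb)+q^2uN(x+\ii\bb)&=(u+u^{-1}-\energy)N(x),\\
\chic(u/q^2)N(x)-\chic(u)N(x-\ii\bb)&=-\xi W(u)\chicb(\bar u).
\end{align*}
Multiplied by $E(x)$, these become \eqref{DE} and \eqref{first}.
\end{proof}

The point of \eqref{first} is that $W$ has cancelled against $\Theta$: the coefficients and the right hand side are entire in $x$.

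\section{The quantization condition}\label{sec4}
Put $G(u):=\chi(u)/\chic(u)$. Writing the values $G(s)$ and $\bar G(\bar s)$ presupposes that $\chic(s)\ne0$ and $\chicb(\bar s)\ne0$; Remark~\ref{rem1} shows that this costs nothing. The following statement contains \cite[Theorem~5]{KS}.

\begin{theorem}\label{thm1}
Assume \eqref{factor}, let $s\notin\pm q^{\Z}$, and suppose that
\begin{equation}\label{spectral}
G(s)=-\xi\,\bar G(\bar s).
\end{equation}
Then $\psi$ has no poles, in $S_\bb$ or elsewhere, and it is a non-zero entire solution of \eqref{DE} and \eqref{DEc}. In the strong coupling regime it is an eigenfunction, with
\begin{equation}\label{decay}
\psi(x)=\mathcal{O}\bigl(\EXP^{-2\pi\eta|x|}\bigr),\qquad x\to\pm\infty .
\end{equation}
\end{theorem}
\begin{proof}
By Lemma~\ref{lem3}, $\psi$ solves both equations. It is non-zero because the right hand side of \eqref{first} is.

\emph{Absence of poles.} All poles lie in $\pm\sigma+\Lambda$. The condition on $s$ means that $2\sigma\notin\Lambda$, so $\Theta$ has a simple zero at $\sigma$, while \eqref{spectral} says that $N(\sigma)=0$. Thus $\psi$ is holomorphic at $\sigma$. Since $\chic(s)\ne0$, equation \eqref{first} shows that it is holomorphic at $\sigma-\ii\bb$, and then \eqref{DE} shows that it is holomorphic at every point of $\sigma+\ii\bb\Z$. At each of these points $\bar u=\bar s$, so the same two steps with \eqref{firstc} and \eqref{DEc} cover $\sigma+\Lambda$. Parity covers $-\sigma+\Lambda$.

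\emph{Decay.} Let $\bb=\EXP^{\ii\theta}$ and consider the continuous even function
\[
m(t):=\max_{|y|\le\eta}|\psi(t+\ii y)|,\qquad t\in\R .
\]
For $x=t+\ii y$ with $|y|\le\eta$, both $|u|$ and $|\bar u|$ are within constant factors of $\EXP^{2\pi\eta t}$. Let $t\to+\infty$. By \eqref{check}, the two coefficients on the left of \eqref{first} tend to $1$ and $0$, uniformly in $y$. The right hand side is bounded for $y\ge0$, since $|\EXP^{\pi\ii x^2}|=\EXP^{-2\pi ty}$. The same holds for \eqref{firstc} with $y\le0$. Now
\[
-\ii\bb=\sin\theta-\ii\eta,\qquad \ii\bb^{-1}=\sin\theta+\ii\eta ,
\]
so the points $x-\ii\bb$ with $y\ge0$ and $x+\ii\bb^{-1}$ with $y\le0$ fill the segment that defines $m(t+\sin\theta)$. Hence there is a constant $K$ such that
\[
m(t+\sin\theta)\le\tfrac12m(t)+K
\]
for all large $t$, and $m$ is bounded. For large real $|x|$, equation \eqref{DE} then gives
\[
|\psi(x)|\le\frac{2\sup m}{|\energy-2\cosh(2\pi\bb x)|},
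\]
which implies \eqref{decay}.
\end{proof}

\begin{remark}\label{rem1}
Suppose that $\chic(s)=0$. Then $\chic(s/q^2)\ne0$, since otherwise \eqref{main} would make $\chic$ vanish on $sq^{2\Z}$, against \eqref{check}. So $W(s)=0$ forces $\chi(s)=0$, and the quotient in \eqref{spectral} is the undefined $0/0$. This is avoided by replacing $\sigma$ with $\sigma+n(\ii\bb^{-1}-\ii\bb)$, $n\in\Z$. That changes $\Theta$, $\bar\Theta$ and $\psi$ only by constant factors, and it multiplies $s$ and $\bar s$ by $q^{-2n}$ and $\bar q^{-2n}$. For large $n$, both denominators are non-zero by \eqref{check}.
\end{remark}

\begin{remark}
The assumption $s\notin\pm q^\Z$ was used only to see that $\psi$ is holomorphic at $\sigma$. In the case of double zeros, left open in~\cite{KS}, choose $\sigma$ with $\chic(s)\chicb(\bar s)\ne0$. The same proof then shows that $\psi$ is entire if and only if $N(\sigma)=N'(\sigma)=0$. We do not decide whether this ever happens.
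\end{remark}

\begin{remark}
In the strong coupling regime, \eqref{first} gives $|\psi(x-\ii\bb)|\to|C\varrho|\ne0$ as $x\to+\infty$ along $\R$. So $\psi$ is bounded but not square integrable on the boundary of $S_\bb$. Square integrability there is listed in the statement of the problem in~\cite{KS}, though not in their Theorem~5, and it has to be relaxed as in Section~\ref{sec1}.
\end{remark}

\section{Necessity of the spectral equation}\label{sec5}
Read backwards, the first order equations produce the Ansatz. The argument determines a periodic Wronskian by its growth, a device familiar from the work of Buslaev and Fedotov~\cite{BF}. Necessity of the analogous equations for the $q$-Toda chain is treated by other means in~\cite{BKP}.

\begin{theorem}
In the strong coupling regime, let $\varphi$ be an eigenfunction of parity $\xi$. Then \eqref{factor} and \eqref{spectral} hold for some $\sigma$, and $\varphi$ is a constant multiple of $\psi$.
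\end{theorem}
\begin{proof}
Put $g(x):=\EXP^{2\pi\eta x+\pi\ii x^2}$, so that
\[
g(x+\ii\bb)=-u^{-1}g(x),\qquad g(x+\ii\bb^{-1})=-\bar u^{-1}g(x).
\]
For $f\in\{\chi,\chic\}$, define $k_f$ by
\begin{equation}\label{kf}
uf(u)\varphi(x-\ii\bb)+f(u/q^2)\varphi(x)=g(x)k_f .
\end{equation}
By \eqref{DE} and \eqref{main}, the shift $x\mapsto x+\ii\bb$ multiplies the left hand side by $-u^{-1}$. Hence $k_f$ is a holomorphic function of $\bar u\in\C_{\ne0}$. The left hand side also satisfies \eqref{DEc}, which means that $k_f$ solves the barred equation \eqref{main}.

The strip $0\le\Im x\le\eta$ covers all values of $\bar u$. In it, $\varphi(x)$ and $\varphi(x-\ii\bb)$ are bounded, and $1/g$ grows at most exponentially. So $k_\chi$ has at most a pole at $\bar u=0$, and $k_{\chic}$ has at most a pole at $\bar u=\infty$. Lemma~\ref{lem1} gives $k_\chi=\alpha\chib$ and $k_{\chic}=-\beta\chicb$ with constants $\alpha,\beta$. Eliminating $\varphi(x-\ii\bb)$ from the two equations \eqref{kf}, we obtain
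\begin{equation}\label{solved}
W(u)\varphi(x)=g(x)\bigl(\alpha\chic(u)\chib(\bar u)+\beta\chi(u)\chicb(\bar u)\bigr).
\end{equation}

As in~\cite{S,KS}, equation \eqref{main} implies $W(q^2u)=q^{-2}u^{-2}W(u)$. Thus $W(u)/\theta_1(u,q)^2$ is a non-zero elliptic function of $x$ with at most double poles on $\Lambda$. Either it is constant, and we take $\sigma=0$, or it has two zeros $\pm\sigma$ modulo $\Lambda$. In both cases $W/\Theta$ is elliptic without poles, so $W=\varrho\Theta$. In particular $W$ is even in $x$, and the part of \eqref{solved} of parity $\xi$ reads
\[
W(u)\varphi(x)=\tfrac12(\alpha+\xi\beta)\,g(x)N(x).
\]
So $\varphi$ is a multiple of $\psi$. The barred argument shows that $\bar W\varphi$ is a multiple of $\bar gN$. Hence $\bar W$ is a multiple of $\EXP^{-2\pi\ii x^2}\Theta$, that is, of $\bar\Theta$, which proves \eqref{factor}. Finally, move $\sigma$ as in Remark~\ref{rem1}. Since $\psi$ is entire, $N(\sigma)=0$, and this is \eqref{spectral}.
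\end{proof}

\end{document}
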